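\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{question}[proposition]{Question}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title{Classification of the sign-changing solutions of the fractional Lane--Emden problem on an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all the solutions of $(-\Delta)^su=|u|^{p-1}u$ on an interval with zero exterior datum, for every $p>1$ if $s\ge1/2$ and for $1<p<1/(1-2s)$ if $s<1/2$. For each $k\ge0$ there is, up to sign, exactly one solution with $k$ zeros, and it is nondegenerate with Morse index $k+1$. The first step is a Hopf Lemma that requires neither a sign nor a growth condition on the solution.

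We also show that, for every $s<1/2$, this description fails near the Sobolev exponent.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we classify the solutions, with any number of sign changes, of
\begin{equation}\label{LE}
\begin{cases}(-\Delta)^su=|u|^{p-1}u&\text{in }I:=(-1,1),\\ u=0&\text{in }\R\setminus I,\end{cases}
\end{equation}
where $s\in(0,1)$ and $p>1$. The problem that we have in mind is the following.

\begin{question}\label{Q1}
Is a solution of \eqref{LE} determined, up to sign, by the number of its zeros? Does this number also determine its Morse index?
\end{question}

For $s=1$ both answers are affirmative, by uniqueness for the Cauchy problem, scaling and Sturm's theorem. Nonlocal equations have no such Cauchy theory. Indeed, let $d$ be the distance from the boundary. Dipierro, Soave and Valdinoci \cite{DSV} proved a Hopf Lemma for sign-changing solutions of $(-\Delta)^sw=Vw$ under a growth condition, but they also constructed smooth potentials $V$ admitting a nontrivial solution with zero exterior datum and $w/d^s=0$ on the boundary.

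The known uniqueness theorems concern positive solutions. Ground states are treated in \cite{FL,FLS} in the whole space, and in \cite{FW2} in a ball, where a key step is a Hopf Lemma for an eigenfunction with one sign change. Fall and Weth \cite{FW1} proved that the positive solution of \eqref{LE} is unique and nondegenerate for all subcritical $p$; this is the earlier result closest to ours. See \cite{JZZ} for positive solutions on the line. For sign-changing solutions, the literature provides constructions in asymptotic regimes \cite{CI,DMP} and a lower bound for the Morse index that does not grow with the number of zeros \cite{FFTW}. Even for the linear problem on $I$, the zeros of the eigenfunctions were counted only recently \cite{Z}. The linear theory in \cite{FLS,FW2,FW3} requires a radially monotone potential, and $p|u|^{p-1}$ is never such when $u$ changes sign.
\medskip

To state our results, by a \emph{solution} we mean a bounded weak solution in $H^s(\R)$; for subcritical $p$, boundedness is automatic. Zeros are counted in the open interval $I$. The \emph{Morse index} of $u$ is the number of negative Dirichlet eigenvalues of $(-\Delta)^s-p|u|^{p-1}$ in $I$, and $u$ is \emph{nondegenerate} if $0$ is not an eigenvalue. We assume that
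\begin{equation}\label{range}
p>1\qquad\text{and}\qquad(1-2s)\,p<1.
\end{equation}
The second condition is empty when $s\ge1/2$.

\begin{theorem}\label{main}
Let $s\in(0,1)$ and assume \eqref{range}. Then every nontrivial solution of \eqref{LE} has finitely many zeros, and for every integer $k\ge0$:
\begin{itemize}
\item[(i)] there are exactly two solutions, $u_k$ and $-u_k$, with $k$ zeros;
\item[(ii)] $u_k$ is nondegenerate and has Morse index $k+1$.
\end{itemize}
\end{theorem}

No symmetry, minimality or energy bound is assumed here. The shape of the solutions follows as well.

\begin{corollary}\label{shape}
Under \eqref{range}, we have $u_k(-x)=(-1)^ku_k(x)$, and $|u_k|^{-\frac{p-1}{2s}}$ is convex on each nodal interval.
\end{corollary}

For $s<1/2$, condition \eqref{range} says that $p$ lies below the Serrin exponent. It cannot be replaced by subcriticality:

\begin{theorem}\label{NO}
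Let $s\in(0,1/2)$. If $p<\frac{1+2s}{1-2s}$ is close enough to $\frac{1+2s}{1-2s}$, then the conclusion of Theorem~\ref{main} is false.
\end{theorem}

Thus the classical picture holds for all subcritical exponents if and only if $s\ge1/2$.

The proof of Theorem~\ref{main} begins by showing that the degenerate boundary behavior found in \cite{DSV} does not occur for a large class of autonomous equations.

\begin{theorem}\label{hopf}
Let $s\in(0,1)$, let $f\in C^{1,\delta}_{\rm loc}(\R)$ for some $\delta>0$, and suppose that $F(t):=\int_0^tf\ge0$ for all $t\in\R$. Let $u\not\equiv0$ be a solution of $(-\Delta)^su=f(u)$ in $I$, with $u=0$ in $\R\setminus I$. Then
\[
\frac{|u|}{d^s}(-1)=\frac{|u|}{d^s}(1)>0,
\]
and $u'\ne0$ at every zero of $u$ in $I$. In particular, $u$ has finitely many zeros.
\end{theorem}

Some comments on the proofs and on the scope of these results are in order.

\begin{remark}
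For subcritical powers, the boundary statement in Theorem~\ref{hopf} also follows from the Pohozaev identity \cite{RS2}, which however says nothing about interior zeros. We obtain both from a gradient estimate for the function $P$ that underlies the Hamiltonian identities and Modica-type estimates of \cite{CSM,CSi}. For $s=1/2$ our estimate is the Schwarz--Pick inequality.
\end{remark}

\begin{remark}
The core of the paper is the computation of the Morse index of an arbitrary solution. Counting the nodal domains of the extension of $u$ to the half-plane does not suffice, since different nodal intervals of $u$ can lie in the same domain. We use instead the double Moutard transformation, a classical device that produces a new planar elliptic equation from two solutions of a given one (see e.g.\ \cite{TT}). We apply it to the solutions generated by translations and dilations, and our gradient estimate shows that it is nonsingular. One such transformation bounds the index from below. A second one proves the inequality in Proposition~\ref{transport}, which bounds it from above. For positive solutions, that inequality is an infinitesimal counterpart of the transport inequalities that were derived from Jensen's inequality in \cite{CC,CHMV} for aggregation equations. We conclude by continuation to $p=1$, as done in \cite{FW1} for $k=0$.
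\end{remark}

\begin{remark}
For $s<1/2$ we do not locate the exponent at which Theorem~\ref{main} first fails, nor do we decide which of (i) and (ii) fails. We also do not treat radial solutions in higher dimensions, where translations do not preserve the radial class.
\end{remark}

Section~\ref{S2} contains the proof of Theorem~\ref{hopf}. The two bounds for the Morse index are obtained in Sections~\ref{S3} and~\ref{S4}. Theorem~\ref{main} and Corollary~\ref{shape} are proved in Section~\ref{S5}, and Theorem~\ref{NO} in Section~\ref{S6}. Two technical lemmata are deferred to Appendix~\ref{APP}.

\section{Proof of the Hopf Lemma in Theorem~\ref{hopf}}\label{S2}

We set $a:=1-2s\in(-1,1)$ and $(X_1,X_2)^\perp:=(-X_2,X_1)$. We identify $\R$ with the boundary of $\R^2_+=\{z=(x,y):y>0\}$ and write $\Gamma:=\R\setminus[-1,1]$. The \emph{extension} $W$ of a function $w$ on $\R$ is its convolution with the kernel $c_sy^{2s}|z|^{-1-2s}$ of unit mass. By \cite{CS},
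\[
\dv(y^a\nabla W)=0\qquad\text{and}\qquad-\lim_{y\to0}y^aW_y=(-\Delta)^sw,
\]
where a positive constant, irrelevant for our statements, is absorbed in $(-\Delta)^s$. We call $(\psi,\tilde\psi)$ a \emph{conjugate pair} if $\nabla\tilde\psi=y^a\nabla^\perp\psi$. In this case $\dv(y^a\nabla\psi)=\dv(y^{-a}\nabla\tilde\psi)=0$.

Let $u$ be as in Theorem~\ref{hopf}. By the regularity theory in \cite{RS1,FR}, we have $u\in C^s(\R)\cap C^{1+2s+\delta}_{\rm loc}(I)$ for some $\delta>0$, and $u/d^s\in C(\overline I)$. For $e=\pm1$ put $c_e:=(u/d^s)(e)$. Let $U$ be the extension of $u$, and consider the conjugate pair
\[
A:=U_x,\qquad B:=-y^aU_y.
\]
The following lemma, proved in Appendix~\ref{APP}, collects the bounds that we need. We write
\[
\mathsf jW:=\Big(W,\ W_x,\ y^aW_y,\ y^aW_{xy},\ \frac{W_{xx}}{1+y^{-a}}\Big),\qquad D:=\R^2_+\cap\{1<|z|<2\},\qquad U_0:=\Big(\frac{|z|+x}2\Big)^s.
\]

\begin{lemma}\label{reg}
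{\rm(i)} $\mathsf jU$ is locally bounded in $\overline{\R^2_+}\setminus\{\pm1\}$, and its first four components are continuous there. On $I$ we have $A=u'$, $B=f(u)$ and $B_x=f'(u)u'$. On $\Gamma$ we have $U=A=0$.

{\rm(ii)} For $e=\pm1$, $\mathsf j\big(r^{-s}U(e-erx,ry)\big)\to c_e\,\mathsf jU_0$ uniformly in $D$ as $r\to0^+$.

{\rm(iii)} $\mathsf j\big(rU(rx,ry)\big)$ is bounded in $D$, uniformly for $r\ge2$.
\end{lemma}

Since $B_x=-y^aA_y$ and $B_y=y^aA_x$, there is a function $P$ with
\[
P_x=AB,\qquad P_y=\tfrac12\big(y^aA^2-y^{-a}B^2\big).
\]
It is continuous in $\overline{\R^2_+}\setminus\{\pm1\}$, and we normalize it so that $P=F(u)$ on $I$. By Lemma~\ref{reg}, $P$ has a limit $P_\infty$ at infinity, and $P=P_\infty$ on $\Gamma$. A direct computation gives
\begin{equation}\label{eqP}
E:=y|\nabla P|=\tfrac12\big(y^{1+a}A^2+y^{1-a}B^2\big)=\tfrac12y^{1+a}|\nabla U|^2,\qquad\Delta P=\frac ay\,|\nabla P|.
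\end{equation}
For $\beta\in\R$ we define
\begin{align*}
Z_\beta&:=xU_x+yU_y+\beta U=xA-y^{1-a}B+\beta U,&\tilde Z&:=xB+y^{1+a}A,\\
\tau_\beta&:=2(s+\beta)P+E-\beta UB,&S&:=(1+a)P-E.
\end{align*}
Then $\dv(y^a\nabla Z_\beta)=0$, the pair $(Z_a,\tilde Z)$ is conjugate, and $\tau_a=S+A\tilde Z-BZ_a$. By differentiation,
\begin{equation}\label{streams}
\nabla\tau_\beta=y^a(A\nabla Z_\beta-Z_\beta\nabla A)^\perp,\qquad
\nabla S=B\nabla Z_a-\tilde Z\nabla A=-y^{-a}(B\nabla\tilde Z-\tilde Z\nabla B)^\perp.
\end{equation}

Note that $E=0$ on $I\cup\Gamma$, and that $E$ and $UB$ tend to $0$ at infinity. Near $\pm1$ we use Lemma~\ref{reg}(ii). Let $\xi:=\tan(\vartheta/2)$, where $\vartheta$ is the polar angle of $z$. Since $\partial_xU_0=sU_0/|z|$ and $\partial_yU_0=\xi\,\partial_xU_0$, the functions $E$, $P$ and $UB$, evaluated at $(e-erx,ry)$, converge uniformly in $D$ to $c_e^2E_0$, $c_e^2P_0$ and $-c_e^2E_0/s$, where
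\[
E_0=\frac{2^as^2\,\xi^{1+a}}{1+\xi^2},\qquad P_0=2^as^2\int_0^\xi\frac{t^a\,dt}{1+t^2}.
\]
Hence $S$ and $\tau_\beta$ are bounded, and in the same sense
\begin{equation}\label{model}
S\to2^{1+a}s^2c_e^2\int_0^\xi\frac{t^{2+a}\,dt}{(1+t^2)^2},\qquad
\tau_\beta\to2^{1+a}s(s+\beta)c_e^2\int_0^\xi\frac{t^{a}\,dt}{(1+t^2)^2}.
\end{equation}
Letting $\xi\to\infty$ in $P_0$, we also find a constant $C_s>0$ such that
\begin{equation}\label{Pinf}
P_\infty=C_sc_{-1}^2=C_sc_1^2.
\end{equation}

\begin{lemma}\label{vortex}
Let $\psi_1,\psi_2$ solve $\dv(y^b\nabla\psi)=0$ in $\R^2_+$, and let $\Theta$ be a nonconstant function with $\nabla\Theta=y^b(\psi_1\nabla\psi_2-\psi_2\nabla\psi_1)^\perp$. Then $\psi_1=\psi_2=0$ at every local extremum of $\Theta$ in $\R^2_+$.
\end{lemma}

\begin{proof}
Where $\psi_1\ne0$, the field $y^{-b}\psi_1^{-2}\nabla\Theta=\nabla^\perp(\psi_2/\psi_1)$ is divergence free. An extremum there would make $\Theta$ locally constant by the strong maximum principle, hence constant by analyticity. The same holds for $\psi_2$.
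\end{proof}

We can now prove the gradient estimate.

\begin{proposition}\label{SP}
We have $S>0$, that is $y|\nabla P|<(1+a)P$, in $\R^2_+$.
\end{proposition}

\begin{proof}
The function $S$ is not constant. Otherwise $F(u)\equiv0$ in $I$; as $F\ge0$, this gives $f(u)\equiv0$ and $u\equiv0$. By $F\ge0$, \eqref{model} and \eqref{Pinf}, the lower limit of $S$ is nonnegative at each point of $\R$ and at infinity. So, if the claim fails, $S$ attains its minimum at some $z_0\in\R^2_+$. By \eqref{streams} and Lemma~\ref{vortex}, $B=\tilde Z=0$ at $z_0$, whence $A(z_0)=0$ and $E(z_0)=0$. Then $(1+a)P\ge S\ge S(z_0)=(1+a)P(z_0)$, so $P$ has an interior minimum. But \eqref{eqP} is a linear equation for $P$ with locally bounded drift. Thus $P$ is constant, $\nabla U\equiv0$ and $u\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hopf}]
By Proposition~\ref{SP}, $y^{-1-a}P$ decreases in $y$. So, for $x\ne\pm1$ and $0<y<y_0$,
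\begin{equation}\label{chain}
\frac{|\nabla U(x,y_0)|^2}{2(1+a)}<\frac{P(x,y_0)}{y_0^{1+a}}\le\frac{P(x,y)}{y^{1+a}}\le\frac1{y^{1+a}}\Big(P(x,0)+\frac12\int_0^yt^aA(x,t)^2\,dt\Big).
\end{equation}
Letting $y\to0$, we see that $A(x,0)\ne0$ whenever $P(x,0)=0$. Hence the zeros of $u$ in $I$ are simple. Since $A=0$ on $\Gamma$, we also get $P_\infty\ne0$, and we conclude by \eqref{Pinf}.
\end{proof}

\section{A lower bound for the Morse index}\label{S3}

In this section and in the next one we assume \eqref{range}, and $u\not\equiv0$ is a solution of \eqref{LE} with $k$ zeros. We set
\[
v:=|u|^{p-1}u,\qquad V:=p|u|^{p-1},\qquad F:=\frac{|u|^{p+1}}{p+1},\qquad\alpha:=\frac{2s}{p-1}.
\]
The second condition in \eqref{range} is equivalent to $\alpha>a$.

\begin{lemma}\label{taupos}
If $a\le\beta\le\alpha$, then $\tau_\beta>0$ in $\R^2_+$. Moreover, $\tau_\alpha=0$ on $I$.
\end{lemma}

\begin{proof}
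On $I$ we have $\tau_\beta=(p-1)(\alpha-\beta)F\ge0$. On $\Gamma$ and at infinity, $\tau_\beta$ equals $2(s+\beta)P_\infty>0$. By \eqref{model}, $\tau_\beta$ is nonconstant and has nonnegative lower limit at $\pm1$. So it suffices to check positivity at an interior minimum. There $A=Z_\beta=0$ by Lemma~\ref{vortex}, so $\beta UB=y^{1-a}B^2=2E$. Therefore $\tau_\beta=S+2(\beta-a)P>0$ at that point.
\end{proof}

Let $\HH$ be the completion of $C_c^\infty(\R^2_+\cup I)$ in the norm $\|N\|^2:=\iint y^a|\nabla N|^2$. Since extensions minimize this norm, the linearized operator has the same index and nullity as the form
\[
Q(N):=\|N\|^2-\int_IVN^2,\qquad N\in\HH.
\]

We denote by $D_r$ the dyadic half-annuli $e+rD$, with $e=\pm1$ and $r=\frac14,\frac18,\dots$, and $rD$, with $r=2,4,\dots$ Their closures cover $\R^2_+$ up to a set relatively compact in $\overline{\R^2_+}\setminus\{\pm1\}$. We write our estimates on the $D_r$; on the remaining set they hold in the same way, at unit scale. Put $m_r:=1+(y/r)^{-a}$. The next lemma is proved in Appendix~\ref{APP}.

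\begin{lemma}\label{poinc}
Let $b\in\{a,-a\}$, and let $\bar\phi$ be the mean of $\phi$ on either flat side of $D_r$. Then
\begin{equation}\label{PI}
\frac1{r^2}\iint_{D_r}y^am_r^2\phi^2\le Cr^{a-b}\iint_{D_r}y^b|\nabla\phi|^2+Cr^a\bar\phi^2.
\end{equation}
On half-discs and half-annuli, $H^1(y^b)$ embeds compactly in $L^2(y^a+y^{-a})$. A function $N$ belongs to $\HH$ if and only if $\|N\|<\infty$ and its trace vanishes on $\Gamma$.
\end{lemma}

Traces of such functions are a.e.\ vertical limits, so the trace of a product is the product of the traces. We write $\psi=\mathcal O(r^\gamma)$ if $|\psi|+r|\nabla\psi|/m_r\le Cr^\gamma$ in $D_r$. By Lemma~\ref{reg},
\begin{equation}\label{orders}
A=\mathcal O(r^{s-1}),\quad Z_\beta-eA=\mathcal O(r^s)\quad\text{near }e=\pm1;\qquad A,\,Z_\beta=\mathcal O(r^{-1})\quad\text{at infinity}.
\end{equation}

Now let $\psi_1:=A$, $\psi_2:=Z_\alpha$ and $\tau:=\tau_\alpha$. We have $-y^aA_y=B_x$ and
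\[
-y^a\partial_yZ_\alpha=xB_x+(2s+\alpha)B+y^{1+a}A_x.
\]
Since $2s+\alpha=p\alpha$, both functions satisfy $-y^a\partial_y\psi_i=V\psi_i$ on $I$. Moreover, \eqref{streams} gives
\begin{equation}\label{defJ}
\nabla\tau\cdot\nabla\psi_i=J\psi_i\quad(i=1,2),\qquad\text{where }J:=y^a(\partial_y\psi_1\,\partial_x\psi_2-\partial_x\psi_1\,\partial_y\psi_2).
\end{equation}
For $t\ge0$ we set $T_t:=1+t\tau$ and deform $Q=Q_0$ into
\[
Q_t(N):=\iint y^a\Big(\frac{|\nabla N|^2}{T_t^2}-\frac{2tJN^2}{T_t^3}\Big)-\int_IVN^2.
\]
By \eqref{defJ}, and since $T_t=1$ on $I$, the associated bilinear form satisfies
\begin{equation}\label{weak}
Q_t(\psi_i,\phi)=0\quad\text{for all }\phi\in\HH\text{ with compact support in }\overline{\R^2_+}\setminus\{\pm1\}.
\end{equation}

\begin{lemma}\label{fred}
The forms $Q_t$ are bounded on $\HH$ and depend continuously on $t$ in norm. Each of them is the sum of a coercive form and a compact one.
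\end{lemma}

\begin{proof}
The function $J$ does not change if $\psi_2$ is replaced by $\psi_2-e\psi_1$. Lemma~\ref{reg} then gives $|J|\le Cm_r/r^2$ in every $D_r$, and $J=o(m_r/r^2)$ at infinity. Since $\tau$ is bounded and nonnegative, the first statement follows from \eqref{PI}, used with the side of $D_r$ that lies in $\Gamma$.

In the blow-up limit at $e=\pm1$, the function $\psi_2-e\psi_1$ becomes a nonzero multiple of $U_0=|z|^s\cos^{2s}(\vartheta/2)$, and $\tau$ becomes an increasing function of $\vartheta$, by \eqref{model}. By \eqref{defJ}, the limit of $J$ is therefore nonpositive. So $J^+=o(m_r/r^2)$ near $\pm1$ too. Hence the double integral in $Q_t$ is coercive once $J$ is replaced by $0$ on a large compact subset of $\overline{\R^2_+}\setminus\{\pm1\}$. The remaining terms are compact.
\end{proof}

\begin{lemma}\label{moutard}
The nullity and the index of $Q_t$ do not depend on $t$.
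\end{lemma}

\begin{proof}
By Lemma~\ref{fred}, the index is lower semicontinuous in $t$, and the sum of index and nullity is finite and upper semicontinuous. So it suffices to construct a linear injection from $\ker Q_t$ into $\ker Q_{t'}$, for any $t,t'\ge0$.

Let $\sigma:=y^aT_t^{-2}$, $\kappa:=t'-t$ and $R:=T_{t'}/T_t$, so that $\nabla R=\kappa\sigma(\psi_1\nabla\psi_2-\psi_2\nabla\psi_1)^\perp$. For $N\in\HH$ and $\phi\in C_c^\infty(\overline{\R^2_+}\setminus\{\pm1\})$, subtracting $Q_t(\psi_i,N\phi)=0$ we get
\begin{equation}\label{current}
Q_t(N,\psi_i\phi)=\iint\sigma(\psi_i\nabla N-N\nabla\psi_i)\cdot\nabla\phi.
\end{equation}
Let $N\in\ker Q_t$. By \eqref{current} there are functions $\Theta_i$ with
\[
\nabla\Theta_i=\sigma(\psi_i\nabla N-N\nabla\psi_i)^\perp,
\]
whose traces are locally constant on $I\cup\Gamma$. We choose $\Theta_i=0$ on $I$ and define
\[
\hat N:=RN+\kappa(\psi_1\Theta_2-\psi_2\Theta_1).
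\]
Since $\kappa(\psi_1\nabla\Theta_2-\psi_2\nabla\Theta_1)=-N\nabla R$, we find
\begin{equation}\label{hatN}
\nabla\hat N=R\nabla N+\kappa(\Theta_2\nabla\psi_1-\Theta_1\nabla\psi_2),\qquad
\frac\sigma{R^2}(\psi_i\nabla\hat N-\hat N\nabla\psi_i)^\perp=\nabla\Big(\frac{\Theta_i}R\Big).
\end{equation}

We claim that $\hat N\in\HH$. Its trace vanishes on $\Gamma$. Near $e=\pm1$ we may replace $(\psi_2,\Theta_2)$ by $(\psi_2-e\psi_1,\Theta_2-e\Theta_1)$ without changing $\hat N$. Write $\psi_i=\mathcal O(r^{\gamma_i})$ as in \eqref{orders}. Applying \eqref{PI} first to $N$ with $b=a$ and then to $\Theta_i$ with $b=-a$, we obtain, for $\{i,j\}=\{1,2\}$,
\begin{gather*}
\iint_{D_r}y^{-a}|\nabla\Theta_i|^2\le Cr^{2\gamma_i}\iint_{D_r}y^a|\nabla N|^2,\\
\iint_{D_r}y^a\Theta_i^2|\nabla\psi_j|^2\le Cr^{2(\gamma_1+\gamma_2+a)}\iint_{D_r}y^a|\nabla N|^2+Cr^{2\gamma_j+a}\,\bar\Theta_i^2.
\end{gather*}
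Near $\pm1$ we have $\gamma_1+\gamma_2+a=0$, and $\bar\Theta_i=0$ on the side lying in $I$. At infinity $\gamma_1=\gamma_2=-1$, and $\bar\Theta_i$ is independent of $r$. Summing over $r$ gives $\|\hat N\|<\infty$, as claimed.

Now $\sigma R^{-2}=y^aT_{t'}^{-2}$, and $\Theta_i/R=0$ on $I$. So \eqref{current} and \eqref{hatN} give $Q_{t'}(\hat N,\psi_i\phi)=0$ for all $\phi\in C_c^\infty(\R^2_+\cup I)$. Where $\psi_i\ne0$, multiplication by $\psi_i^{\pm1}$ is locally bounded on $H^1(y^a)$. Thus $\hat N$ is a weak solution for $Q_{t'}$ near each point of $\R^2_+\cup I$ where $(\psi_1,\psi_2)\ne0$. These points include all of $I$, where $(\psi_1,\psi_2)=(u',xu'+\alpha u)$, by Theorem~\ref{hopf}. They are also dense in $\R^2_+$, where $\hat N$ is smooth. Hence $\hat N\in\ker Q_{t'}$.

Finally, if $\hat N=0$, then $\Theta_1=\Theta_2=0$ by \eqref{hatN}, and so $N=0$.
\end{proof}

For large $t$, a local Sturm--Liouville form appears in a thin layer along $I$. This gives the desired bound.

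\begin{proposition}\label{lower}
The Morse index of $u$ is at least $k+1$.
\end{proposition}

\begin{proof}
Near $I$, write $(\psi_1,\psi_2)=\rho(\cos\theta,\sin\theta)$, with $\rho>0$ and $\theta$ continuous. On $I$, the function $\theta-\arctan x$ is the polar angle of the vector $\big((1+x^2)u'+\alpha xu,\ \alpha u\big)$. It belongs to $\pi\mathbb Z$ exactly at the zeros of $u$, and there it crosses $\pi\mathbb Z$ upwards. Also, $u/u'\to0^\pm$ as $x\to\mp1$, by Lemma~\ref{reg}(ii) and Theorem~\ref{hopf}. Hence the total increment of $\theta$ along $I$ is $(k+1)\pi+\pi/2$.

We can therefore fix a rectangle $\mathcal R=[x_1,x_2]\times[0,y_1]$, with base in $I$, and numbers $\theta_1,\theta_2$ with $\theta_2-\theta_1>(k+1)\pi$, such that $\rho>0$ in $\mathcal R$, $\theta\le\theta_1$ on its left side and $\theta\ge\theta_2$ on its right side. By Lemma~\ref{taupos}, $\tau=0$ on the base and $\tau\ge\tau_*>0$ on the top. So the map $(\theta,\tau)$ has degree $1$ over $(\theta_1,\theta_2)\times(0,\tau_*)$. Since $\nabla\tau=y^a\rho^2\nabla^\perp\theta$, its Jacobian is the integrable function $y^a\rho^2|\nabla\theta|^2$.

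Fix $\zeta\in C_c^\infty([0,\tau_*))$ with $\zeta=1$ near $0$. For $\chi\in C_c^\infty((\theta_1,\theta_2))$, let $\phi:=\chi(\theta)\zeta(\tau)$ in $\mathcal R$ and $\phi:=0$ elsewhere. Testing \eqref{weak} with $\psi_i\phi^2$ and summing over $i$, we get
\[
Q_t(\rho\phi)=\iint\frac{y^a\rho^2}{T_t^2}\big(|\nabla\phi|^2-\phi^2|\nabla\theta|^2\big).
\]
The gradients of $\theta$ and $\tau$ are orthogonal, and $T_t\ge ct$ where $\zeta'(\tau)\ne0$. By the degree formula, as $t\to\infty$,
\[
Q_t(\rho\phi)=\int_0^{\tau_*}\frac{\zeta(\eta)^2\,d\eta}{(1+t\eta)^2}\int_{\theta_1}^{\theta_2}(\chi'^2-\chi^2)+O(t^{-2})=\frac1t\int_{\theta_1}^{\theta_2}(\chi'^2-\chi^2)+O(t^{-2}).
\]
The last integral is negative definite on a space of functions $\chi$ of dimension $k+1$. So $Q_t$ has index at least $k+1$ for large $t$, and Lemma~\ref{moutard} completes the proof.
\end{proof}

\section{An upper bound for the Morse index and nondegeneracy}\label{S4}

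For $g\in H^1(I)$ let
\[
\mathcal D(g):=\max_{W\in\HH}\Big(2\int_Ig'W-\|W\|^2\Big).
\]

\begin{proposition}\label{transport}
For every $h\in H_0^1(I)$,
\[
\mathcal D(vh)\le(1+a)\int_IFh'^2+\int_Iu'(vh^2)'.
\]
\end{proposition}

\begin{proof}
We have $|u|\le Cd^s$ and $|u'|\le Cd^{s-1}$. By Hardy's inequality, $\mathcal D(vh)$ and $\int_Iu'(vh^2)'$ are then compact quadratic forms on $H^1_0(I)$. Recall that $S=(1+a)F$ on $I$. If the claim fails, there is a least $\e>0$ such that, with $T:=S+\e$, the form
\[
\int_ITh'^2+\int_Iu'(vh^2)'-\mathcal D(vh)
\]
is nonnegative. This form is a compact perturbation of a coercive one, and it is not coercive. So its kernel contains some $h\ne0$. Let $g:=vh$, let $W$ be the maximizer in $\mathcal D(g)$ and let $w$ be its trace. Then $\dv(y^a\nabla W)=0$, with $-y^aW_y=g'$ on $I$ in the weak sense, and
\begin{equation}\label{EL}
\int_I\big(Th'\phi'+u'(g\phi)'-w(v\phi)'\big)=0\qquad\text{for all }\phi\in C_c^\infty(I).
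\end{equation}
Let $\tilde W$ be conjugate to $W$, normalized by $\tilde W=g$ on $I$. We write $Z:=Z_a$ and reach a contradiction in four steps.
\medskip

\noindent{\bf (1). Two potentials.} There are functions $\Theta_1,\Theta_2$ with
\[
\nabla\Theta_1=\tilde W\nabla A-B\nabla W,\qquad\nabla\Theta_2=\tilde W\nabla Z-\tilde Z\nabla W.
\]
Indeed, if $(\psi,\tilde\psi)$ is $(A,B)$ or $(Z,\tilde Z)$, then
\[
\tilde W\nabla\psi-\tilde\psi\nabla W=\nabla(\tilde W\psi-\tilde\psi W)-y^a(\psi\nabla W-W\nabla\psi)^\perp,
\]
and $y^a(\psi\nabla W-W\nabla\psi)$ is divergence free, with outward flux $\psi g'-w\tilde\psi'$ on $I$. The same identity shows that the corresponding potential satisfies
\[
\int_I\Theta\phi'=\int_I\big(\psi(g\phi)'-w(\tilde\psi\phi)'\big)\qquad\text{for all }\phi\in C_c^\infty(I).
\]
On $I$ we have $(A,B)=(u',v)$, $(Z,\tilde Z)=(xu'+au,xv)$ and $T'=(1+a)vu'$. Hence $\Theta_1'=-(Th')'$ by \eqref{EL}, and $\Theta_2'=x\Theta_1'+T'h$, as distributions on $I$. We may thus fix the additive constants so that
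\begin{equation}\label{traces}
\Theta_1=-Th',\qquad\Theta_2=T(h-xh')\qquad\text{on }I.
\end{equation}

\noindent{\bf (2). The transformed equation.} Define
\[
M:=T+A\tilde Z-BZ=\tau_a+\e,\qquad N:=T\tilde W-B\Theta_2+\tilde Z\Theta_1,\qquad K:=W+\frac{Z\Theta_1-A\Theta_2}T.
\]
By Proposition~\ref{SP} and Lemma~\ref{taupos}, $T$ and $M$ lie between two positive constants. We have $K=0$ on $\Gamma$ and, by \eqref{traces}, $N=0$ on $I$.

Put $X:=T\nabla W-\Theta_2\nabla A+\Theta_1\nabla Z$ and $Y:=A\nabla Z-Z\nabla A$. Using $\nabla T=B\nabla Z-\tilde Z\nabla A$ and comparing the coefficients of $\nabla W$, $\nabla A$ and $\nabla Z$, one checks that
\begin{equation}\label{alg}
\nabla N=y^aX^\perp,\quad\nabla M=y^aY^\perp,\quad T^2\nabla K=MX-NY,\quad T^2\nabla\Big(\frac{\Theta_1}T\Big)=N\nabla A-BX.
\end{equation}
In particular,
\begin{equation}\label{conj}
\nabla\Big(\frac NM\Big)=y^a\,\frac{T^2}{M^2}\,\nabla^\perp K.
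\end{equation}

\noindent{\bf (3). $K$ belongs to $\HH$.} At infinity $W$ obeys the bounds of Lemma~\ref{reg}(iii), being the extension of an integrable function supported in $\overline I$. So $\tilde W$, $\Theta_1$ and $\Theta_2$ are bounded there, and $K=\mathcal O(r^{-1})$ has finite energy at infinity.

Near $e=\pm1$ we subtract $e(A,B,\Theta_1)$ from $(Z,\tilde Z,\Theta_2)$, which does not change $K$. With $\gamma_1=s-1$ and $\gamma_2=s$ we then have, in $D_r$,
\[
A,\,A/T=\mathcal O(r^{\gamma_1}),\qquad Z,\,Z/T=\mathcal O(r^{\gamma_2}),\qquad|B|\le Cr^{\gamma_1+a},\qquad|\tilde Z|\le Cr^{\gamma_2+a}.
\]
Let $I_r$ be the side of $D_r$ lying in $I$. By Hardy's inequality, the quantities
\[
\mathcal E_r:=\iint_{D_r}y^a|\nabla W|^2+\int_{I_r}\Big(h'^2+\frac{h^2}{r^2}\Big)
\]
have finite sum. Since $\tilde W=vh$ on $I_r$, \eqref{PI} with $b=-a$ gives $r^{-2}\iint_{D_r}y^am_r^2\tilde W^2\le Cr^{2a}\mathcal E_r$. Moreover, now $\Theta_2=T(h-(x-e)h')$ on $I_r$. Taking the means on $I_r$, we deduce that
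\[
\iint_{D_r}y^a|\nabla\Theta_i|^2+r^a\bar\Theta_i^2\le Cr^{2(\gamma_i+a)}\mathcal E_r.
\]
By \eqref{PI} with $b=a$, and since $\gamma_1+\gamma_2+a=0$, it follows that $\iint_{D_r}y^a|\nabla K|^2\le C\mathcal E_r$. Hence $K\in\HH$.
\medskip

\noindent{\bf (4). Conclusion.} Since $N/M=0$ on $I$, \eqref{conj} gives $\iint y^aT^2M^{-2}\nabla K\cdot\nabla\phi=0$ for all $\phi\in C_c^\infty(\R^2_+\cup I)$. By density we can take $\phi=K$, so $K=0$. Then $N=0$ by \eqref{conj}, and \eqref{alg} shows that $X=0$ and that $\Theta_1/T$ is constant. By \eqref{traces}, $h'$ is constant. As $h\in H^1_0(I)$, we get $h=0$, a contradiction.
\end{proof}

Let $\mu_1\le\mu_2\le\dots$ be the Dirichlet eigenvalues of $(-\Delta)^sw=\mu Vw$ in $I$. The eigenfunctions are bounded and continuous. The Morse index of $u$ is the number of $\mu_j<1$, and $u$ is degenerate exactly when some $\mu_j$ equals $1$.

\begin{proposition}\label{index}
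The solution $u$ is nondegenerate and has Morse index $k+1$.
\end{proposition}

\begin{proof}
By Proposition~\ref{lower}, it suffices to show that $\mu_{k+2}>1$. Suppose not, and let $I_0,\dots,I_k$ be the nodal intervals of $u$, from left to right. Some combination $w\ne0$ of the first $k+2$ eigenfunctions satisfies $\int_{I_j}Vw=0$ for all $j$. Its extension obeys $\|W\|^2\le\int_IVw^2$.

Choose $w_n\to w$ in $L^2(V\,dx)$ such that $Vw_n$ is smooth, with compact support and zero mean in each $I_j$. Put $g_n(x):=\int_{-1}^xVw_n$ and $h_n:=g_n/v$, which is $C^1$ with compact support in $\bigcup_jI_j$. Since $v'=Vu'$ and $v^2/V=(1+\frac1p)F$, Proposition~\ref{transport} gives
\[
\int_IVw_n^2=\int_I\frac{((vh_n)')^2}V=\Big(1+\frac1p\Big)\int_IFh_n'^2+\int_Iu'(vh_n^2)'\ge\Big(\frac1p-a\Big)\int_IFh_n'^2+\mathcal D(g_n).
\]
On the other hand, $\mathcal D(g_n)\ge2\int_IVw_nw-\int_IVw^2$. Therefore
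\[
\Big(\frac1p-a\Big)\int_IFh_n'^2\le\int_IV(w_n-w)^2\to0.
\]
By \eqref{range}, the limit of $g_n/v$ is a constant $b_j$ on each $I_j$. This means that $w=b_ju'$ in $I_j$. Now we use Theorem~\ref{hopf}. Since $u'$ is unbounded near $-1$, we have $b_0=0$. Since $w$ is continuous and $u'\ne0$ at the zeros of $u$, all the $b_j$ are equal. So $w=0$, a contradiction.
\end{proof}

\section{Continuation in the exponent and proof of Theorem~\ref{main}}\label{S5}

Let $G$ be the inverse of $(-\Delta)^s$ in $I$ with zero exterior datum. It maps $L^q(I)$ compactly into $C(\overline I)$ for $q>\max\{1,\frac1{2s}\}$. In the spirit of \cite{BL}, we first bound solutions in terms of their Morse index.

\begin{lemma}\label{bound}
Let $p_0$ satisfy \eqref{range} and let $m\ge1$. There is $C>0$ such that every nontrivial solution of \eqref{LE} with $p\in(1,p_0]$ and Morse index at most $m$ satisfies $C^{-1}\le\|u\|_\infty^{p-1}\le C$.
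\end{lemma}

\begin{proof}
The lower bound follows from $u=G(|u|^{p-1}u)$. For the upper bound we distinguish two cases.
\medskip

\noindent{\bf (1). $p$ stays away from $1$.} Fix $m+1$ nonzero functions in $C_c^\infty(I)$ with disjoint supports. For one of them, say $\phi=\phi(x)$, we have $Q(U\phi)\ge0$. Testing the equation with $U\phi^2$, we get
\[
p\int_I|u|^{p+1}\phi^2\le\|U\phi\|^2=\int_I|u|^{p+1}\phi^2+\iint y^aU^2\phi'^2.
\]
The last term is at most $C\|u\|_2^2$, because $\|U(\cdot,y)\|_2\le\|u\|_2$ and $|U|\le C\|u\|_1/y$. Hence $\int_IF\phi^2+\iint y^aA^2\phi^2\le C\|u\|_2^2$. For every $x\in I$ we have $P_\infty\le F(x)+\frac12\int_0^\infty y^aA(x,y)^2\,dy$, and so $P_\infty\le C\|u\|_2^2$.

The Pohozaev identity \cite{RS2} states that $(2-a(p+1))\int_IF$ equals $c_{-1}^2+c_1^2$ times a positive constant depending on $s$. With \eqref{Pinf}, this gives $\int_I|u|^{p+1}\le C\|u\|_2^2$, so $\|u\|_{p+1}\le C$. As $p_0$ is subcritical, we can take $q$ as above with $\frac1q>\frac{p_0-1}{p_0+1}$. Then $\|u\|_\infty\le C\|u\|_{pq}^p\le C\|u\|_\infty^{(p-(p+1)/q)^+}$, with an exponent uniformly less than $1$, and the bound follows.
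\medskip

\noindent{\bf (2). $p$ tends to $1$.} Suppose that $p_n\to1$ and $\|u_n\|_\infty^{p_n-1}\to\infty$. After translating and scaling, $u_n$ solves the same problem on an interval whose length diverges, with $|u_n|\le|u_n(0)|=1$. We use the local interior and boundary estimates in \cite{FR}. Along a subsequence, the intervals converge to a half-line or a line $I_\infty$, and $u_n\to\bar u$ locally uniformly in $\R$ and in $C^1_{\rm loc}(I_\infty)$, with $(-\Delta)^s\bar u=\bar u$ in $I_\infty$.

The extension $\bar U$ of $\bar u$ is not constant, so its gradient does not vanish identically on any vertical half-line. We pass to the limit in the first and last terms of \eqref{chain} and then let $y\to0$. This gives $|\bar u'(x)|\ge|\nabla\bar U(x,y_0)|$ for all $y_0>0$, at each zero $x\in I_\infty$ of $\bar u$. So these zeros are isolated, and $p_n|u_n|^{p_n-1}\to1$ boundedly and a.e.\ in $I_\infty$. But the form of $(-\Delta)^s-1$ is negative definite on subspaces of $C_c^\infty(I_\infty)$ of any finite dimension, by dilation. This contradicts the bound on the index.
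\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Sigma_k(p)$ be the set of nontrivial solutions with Morse index $k+1$. By Theorem~\ref{hopf} and Proposition~\ref{index}, it only remains to show that $\Sigma_k(p)$ has two elements.

All nontrivial solutions are nondegenerate. So each of them continues uniquely to nearby exponents, with the same index, by the implicit function theorem in $C(\overline I)$. By Lemma~\ref{bound}, the pairs $(p,u)$ with $u\in\Sigma_k(p)$ form a compact set when $p$ varies in a compact subset of the range \eqref{range}. Hence the cardinality of $\Sigma_k(p)$ is finite and independent of $p$. We compute it for $p$ close to $1$.

Let $\lambda_j$ be the Dirichlet eigenvalues of $(-\Delta)^s$ in $I$, with $L^2$-normalized eigenfunctions $\varphi_j$. By Theorem~\ref{hopf}, eigenfunctions have finitely many zeros and $(\varphi/d^s)(1)\ne0$. In particular each $\lambda_j$ is simple, as is known from \cite{FGMP}.

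Consider nontrivial solutions $u_n$ with $p_n\to1$ and $\|u_n\|_\infty^{p_n-1}$ bounded. Along a subsequence, $u_n/\|u_n\|_\infty$ converges uniformly to a multiple of some $\varphi_j$, and $\|u_n\|_\infty^{p_n-1}\to\lambda_j$. Then $p_n|u_n|^{p_n-1}\to\lambda_j$ in every $L^q(I)$ with $q<\infty$. So the eigenvalues $\mu_i$ associated with $u_n$ tend to $\lambda_i/\lambda_j$. One of them is $1/p_n$, with eigenfunction $u_n$, and for large $n$ it can only be $\mu_j$. Thus $\mu_j<1<\mu_{j+1}$, and $u_n$ has Morse index $j$.

We now write $u=\pm\lambda^{1/(p-1)}\omega$. By the last paragraph and Lemma~\ref{bound}, for $p$ close to $1$ the pairs $\pm u\in\Sigma_k(p)$ correspond exactly to the solutions $(\omega,\lambda)\in C(\overline I)\times\R$ near $(\varphi_{k+1},\lambda_{k+1})$ of
\[
\omega=\lambda G(|\omega|^{p-1}\omega),\qquad\int_I\omega\varphi_{k+1}=1.
\]
At $(\omega,\lambda,p)=(\varphi_{k+1},\lambda_{k+1},1)$, the differential of this system in $(\omega,\lambda)$ is invertible, since $\lambda_{k+1}$ is simple. It is also continuous at this point in the operator norm, since $p|\omega|^{p-1}\to1$ in every $L^q(I)$ with $q<\infty$. By the contraction principle there is exactly one nearby solution, and it tends to $(\varphi_{k+1},\lambda_{k+1})$ as $p\to1$.
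\end{proof}

\begin{proof}[Proof of Corollary~\ref{shape}]
By uniqueness $u_k(-x)=\pm u_k(x)$, and the sign is $(-1)^k$ because the zeros are simple. On a nodal interval $u=u_k$ is smooth, and Lemma~\ref{taupos} and \eqref{streams} give
\[
0\le\lim_{y\to0}y^{-a}\partial_y\tau_\alpha=(1+\alpha)u'^2-\alpha uu''.
\]
This is the inequality $(|u|^{-1/\alpha})''\ge0$.
\end{proof}

\section{The need for a restriction on the exponent and proof of Theorem~\ref{NO}}\label{S6}

\begin{proof}[Proof of Theorem~\ref{NO}]
Let $p_*:=\frac{1+2s}{1-2s}$. Let $\mathbb P$ be the projective space of $\{w\in H^s(\R):w=0\text{ in }\R\setminus I\}$, and let $[w]$ be the norm of the extension of $w$. For $1<p\le p_*$ we consider on $\mathbb P$ the functional
\[
\Phi_p(w):=\Big(\frac{[w]}{\|w\|_{p+1}}\Big)^{\frac{2(p+1)}{p-1}},\qquad\ell_p:=\inf\Phi_p>0.
\]
For $p<p_*$ it is of class $C^2$ and satisfies the Palais--Smale condition. Its critical points are the lines spanned by the nontrivial solutions $u$ of \eqref{LE}. There $\Phi_p(u)=\int_I|u|^{p+1}$, and the Hessian is a positive multiple of the linearized form on the orthogonal complement of $u$. We use standard Morse and Lusternik--Schnirelmann theory \cite{Ch}.

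First we find three even solutions of low energy. By symmetric rearrangement and density, there is an even $\phi\in C_c^\infty(I)$ with $\Phi_{p_*}(\phi)<\frac43\ell_{p_*}$. Let $\phi_j(x):=\delta^{-ja/2}\phi(x/\delta^j)$ for $j=0,1,2$. As $\delta\to0$, uniformly for bounded coefficients,
\[
\Big[\sum b_j\phi_j\Big]^2\to[\phi]^2\sum b_j^2,\qquad\int_I\Big|\sum b_j\phi_j\Big|^{p_*+1}\to\sum|b_j|^{p_*+1}\int_I|\phi|^{p_*+1}.
\]
So the maximum of $\Phi_{p_*}$ on the span of the $\phi_j$ tends to $3\Phi_{p_*}(\phi)$, and we fix $\delta$ for which it is less than $4\ell_{p_*}$. By H\"older's inequality, $\liminf_{p\to p_*}\ell_p\ge\ell_{p_*}$. Hence, for $p$ close to $p_*$, we have $\Phi_p<4\ell_p$ on a three-dimensional space of even functions. Therefore \eqref{LE} has at least three pairs of even solutions with $\Phi_p<4\ell_p$.

Suppose that the conclusion of Theorem~\ref{main} holds for such a $p$. By Theorem~\ref{hopf}, $u_k$ has parity $(-1)^k$. So $\Phi_p(u_k)<4\ell_p$ for some $k\ge4$. On the other hand, $u_3$ is odd and changes sign in $(0,1)$. If $U$ is its extension, the four functions $U^\pm1_{\{x>0\}}$ and $U^\pm1_{\{x<0\}}$ belong to $\HH$. Testing the equation with them, we see that each of their traces $w$ satisfies $0<[w]^2\le\int_I|w|^{p+1}$, whence $\int_I|w|^{p+1}\ge\ell_p$. Thus $\Phi_p(u_3)\ge4\ell_p$.

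Let $\mathbb X:=\{\Phi_p\le c\}$, where $c$ is a regular value with $\Phi_p(u_k)<c<4\ell_p$. By assumption, all critical points on $\mathbb P$ are nondegenerate, and $u_j$ is the only one of index $j$. As $u_k\in\mathbb X$ and $u_3\notin\mathbb X$, Morse theory gives $H^k(\mathbb P,\mathbb X;\mathbb Z_2)=0$ and $H^3(\mathbb X;\mathbb Z_2)=0$. Now $H^*(\mathbb P;\mathbb Z_2)=\mathbb Z_2[\gamma]$, with $\gamma$ of degree $1$. The first equality shows that $\gamma^k|_{\mathbb X}\ne0$, and the second that $\gamma^3|_{\mathbb X}=0$. This is impossible, since $k\ge4$.
\end{proof}

\appendix

\section{Proof of Lemmata~\ref{reg} and~\ref{poinc}}\label{APP}

\begin{proof}[Proof of Lemma~\ref{reg}]
Let $\mathcal K\subset\overline{\R^2_+}$ be compact, and let $O\subset\R$ be an open neighborhood of $\mathcal K\cap\R$. We claim that the extension $W$ of a function $w$ satisfies
\begin{equation}\label{local}
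\sup_{\mathcal K}|\mathsf jW|\le C\Big(\|w\|_{C^{1+2s+\delta}(O)}+\int_\R\frac{|w|}{1+|x|^{1+2s}}\Big),
\end{equation}
with the first four components continuous. To see this, split $w$ with a cutoff function. If $w$ vanishes near $\mathcal K\cap\R$, then $W$ is $y^{2s}$ times a function smooth near $\mathcal K$, and the claim follows by differentiating the kernel. If $w\in C_c^{1+2s+\delta}(O)$, then $W_x$ is the extension of $w'$. By \cite{CS}, $-y^aW_y$ and $-y^aW_{xy}$ are the extensions of order $1-s$ of the bounded continuous functions $(-\Delta)^sw$ and $(-\Delta)^sw'$. Finally, $W_{xx}$ is bounded if $s\ge1/2$. If $s<1/2$, then $|W_{xx}|\le Cy^{2s-1}\|w'\|_{C^{2s}}$, because the $x$-derivative of the kernel has zero mean.

Statements (i) and (iii) follow at once from \eqref{local}. For (ii), the functions $w_r(x):=r^{-s}u(e-erx)$ satisfy $|w_r|\le C(x^+)^s$ and converge locally uniformly to $c_e(x^+)^s$, whose extension is $c_eU_0$. They solve $(-\Delta)^sw_r=r^sf(r^sw_r)$ in $(0,2/r)$. By interior estimates, they converge in $C^{1+2s+\delta}_{\rm loc}(\R\setminus\{0\})$ for small $\delta$. We conclude by applying \eqref{local} to $w_r-c_e(x^+)^s$.
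\end{proof}

\begin{proof}[Proof of Lemma~\ref{poinc}]
Since $y^{-b}$ is integrable near $0$, on a segment or arc transversal to $\R$ we have $\sup\phi^2\le C\int y^b(|\nabla\phi|^2+\phi^2)$. So the trace is well defined. Moreover, in a half-disc or half-annulus, the integral of $(y^a+y^{-a})\phi^2$ over $\{y<\eta\}$ is at most $C\eta^{1-|a|}\|\phi\|^2_{H^1(y^b)}$. With Rellich's theorem, this gives the compact embedding. Inequality \eqref{PI} follows on $D$ by the usual compactness argument, and on $D_r$ by scaling.

If $\|N\|<\infty$ and $N=0$ on $\Gamma$, then \eqref{PI} holds with $\bar N=0$. So cutting $N$ off in $D_r$, near $\pm1$ and near infinity, produces an error that tends to $0$ in norm. The inequality $\int y^{a-2}N^2\,dy\le C\int y^aN_y^2\,dy$, valid above $\Gamma$, then allows us to cut $N$ off near $\Gamma$. Even reflection and mollification give $N\in\HH$. The converse is clear.
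\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} A. Bahri, P.-L. Lions, \emph{Solutions of superlinear elliptic equations and their Morse indices}, Comm. Pure Appl. Math. 45 (1992).

\bibitem{CSi} X. Cabr\'e, Y. Sire, \emph{Nonlinear equations for fractional Laplacians, I: Regularity, maximum principles, and Hamiltonian estimates}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 31 (2014).

\bibitem{CSM} X. Cabr\'e, J. Sol\`a-Morales, \emph{Layer solutions in a half-space for boundary reactions}, Comm. Pure Appl. Math. 58 (2005).

\bibitem{CS} L. Caffarelli, L. Silvestre, \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations 32 (2007).

\bibitem{CC} V. Calvez, J. A. Carrillo, \emph{Refined asymptotics for the subcritical Keller--Segel system and related functional inequalities}, arXiv:1007.2837.

\bibitem{CHMV} J. A. Carrillo, F. Hoffmann, E. Mainini, B. Volzone, \emph{Ground states in the diffusion-dominated regime}, arXiv:1705.03519.

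\bibitem{Ch} K.-C. Chang, \emph{Infinite Dimensional Morse Theory and Multiple Solution Problems}, Birkh\"auser, 1993.

\bibitem{CI} G. Cora, A. Iacopetti, \emph{Sign-changing bubble-tower solutions to fractional semilinear elliptic problems}, arXiv:1904.02738.

\bibitem{DMP} A. DelaTorre, G. Mancini, A. Pistoia, \emph{Sign-changing solutions for the one-dimensional non-local sinh-Poisson equation}, arXiv:2005.09909.

\bibitem{DSV} S. Dipierro, N. Soave, E. Valdinoci, \emph{A fractional Hopf Lemma for sign-changing solutions}, arXiv preprint, July 2023.

\bibitem{FFTW} M. M. Fall, P. A. Feulefack, R. Y. Temgoua, T. Weth, \emph{Morse index versus radial symmetry for fractional Dirichlet problems}, arXiv:2002.09793.

\bibitem{FGMP} M. M. Fall, M. Ghimenti, A. M. Micheletti, A. Pistoia, \emph{Generic properties of eigenvalues of the fractional Laplacian}, Calc. Var. Partial Differential Equations 62 (2023).

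\bibitem{FW1} M. M. Fall, T. Weth, \emph{Nondegeneracy properties and uniqueness of positive solutions to a class of fractional semilinear equations}, arXiv:2310.10577.

\bibitem{FW2} M. M. Fall, T. Weth, \emph{Second radial eigenfunctions to a fractional Dirichlet problem and uniqueness for a semilinear equation}, arXiv:2405.02120.

\bibitem{FW3} M. M. Fall, T. Weth, \emph{New integral identities for radial fractional Dirichlet eigenvalue problems and applications}, arXiv:2612.44837.

\bibitem{FR} X. Fern\'andez-Real, X. Ros-Oton, \emph{Integro-Differential Elliptic Equations}, Birkh\"auser, 2024.

\bibitem{FL} R. L. Frank, E. Lenzmann, \emph{Uniqueness of non-linear ground states for fractional Laplacians in $\R$}, Acta Math. 210 (2013).

\bibitem{FLS} R. L. Frank, E. Lenzmann, L. Silvestre, \emph{Uniqueness of radial solutions for the fractional Laplacian}, Comm. Pure Appl. Math. 69 (2016).

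\bibitem{JZZ} Y. Jiang, X. Zeng, H.-S. Zhou, \emph{Uniqueness and nondegeneracy of positive solutions for a class of fractional Schr\"odinger equations in $\R$}, arXiv:2611.20376.

\bibitem{RS1} X. Ros-Oton, J. Serra, \emph{The Dirichlet problem for the fractional Laplacian: regularity up to the boundary}, J. Math. Pures Appl. 101 (2014).

\bibitem{RS2} X. Ros-Oton, J. Serra, \emph{The Pohozaev identity for the fractional Laplacian}, Arch. Ration. Mech. Anal. 213 (2014).

\bibitem{TT} I. A. Taimanov, S. P. Tsarev, \emph{Two-dimensional rational solitons and their blow-up via the Moutard transformation}, arXiv:0801.3225.

\bibitem{Z} C. Zhang, \emph{Eigenvalues and eigenfunctions of the fractional Laplacian on the interval}, arXiv:2608.23457.

\end{thebibliography}

\end{document}
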